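\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\bi}{\mathrm{b}}
\newcommand{\Za}{Z^{\mathrm{all}}}
\newcommand{\Zo}{Z^{\mathrm{or}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}

\title{Quadratic recurrences for nonorientable maps}
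\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give counterparts, for nonorientable surfaces, of the recurrences of Goulden--Jackson, Carrell--Chapuy and Kazarian--Zograf, which count triangulations, general maps and bipartite maps of arbitrary genus. Each new recurrence is quadratic, has linear coefficients and fits on one line. For triangulations, we draw level loops on the surface and orient them one at a time. This expresses the generating function of all nonorientable triangulations in terms of orientable maps only, and the recurrence follows. It can be read as an orthogonality relation, which we then extend to the two other families.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The classical way of counting maps of genus~$g$ requires auxiliary boundaries, whose number grows with~$g$. On orientable surfaces, this can be avoided. Goulden and Jackson~\cite{GJ08} derived from the KP hierarchy a short quadratic recurrence for the number of triangulations with given size and genus; an equivalent equation appears in~\cite{KKN99}. Formulas of the same kind were found by Carrell and Chapuy~\cite{CC15} for general maps and by Kazarian and Zograf~\cite{KZ15} for bipartite maps. The Goulden--Jackson formula gives access to the constants in the asymptotic number of maps~\cite{BGR08}, and it was an essential input in the determination of the local limit of high genus triangulations~\cite{BL21}.

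It is natural to ask for equally simple formulas on nonorientable surfaces. Two special cases are known. Ledoux~\cite{Led09} found a linear recurrence for maps with one face. In the limit of large size, Garoufalidis and Mari\~no~\cite{GM10} conjectured, and Carrell~\cite{Car14} proved, that the nonorientable asymptotic constants obey a Riccati equation in which the orientable constants appear as a source term.

For the exact numbers, the best results we know of are those of Bonzom, Chapuy and Do{\l}{\k{e}}ga~\cite{BCD22}, who build on~\cite{Car14} and treat the three families above through the BKP hierarchy. They obtain recurrences of two kinds. Those of the first kind have nonpolynomial coefficients, because the BKP equation shifts the weight of the vertices; the one for general maps contains binomial sums and products of three unknowns. Those of the second kind have polynomial coefficients but are very large: the underlying differential equation for general maps takes more than a page and is only given in a computer worksheet. To our knowledge, no quadratic recurrence with polynomial coefficients was known for any of the three families. In this paper, we give one for each of them.

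\bigskip
Our proof for triangulations has a parallel in the bijective theory. Chapuy and Do{\l}{\k{e}}ga~\cite{CD17} extended the Cori--Vauquelin--Schaeffer bijection to nonorientable quadrangulations, and Bettinelli~\cite{Bet} extended it to general maps by introducing \emph{level loops}, the contour lines of the distance to a vertex. His idea is that a global orientation is not needed: it is enough to orient each loop of a suitable family of disjoint contour lines, separately from the others, and orientable constructions can then be imported. We borrow the name for the contour lines of a height defined modulo~$2$, which we also orient separately. Unlike those of the distance, these loops may be one-sided, and the one-sided ones account exactly for the difference between orientable and nonorientable enumeration.

\subsection{First definitions}

A \emph{surface} is compact, connected and without boundary. Its \emph{type}~$h$ is defined by writing its Euler characteristic as $2-2h$. A \emph{map} is a finite connected graph, loops and multiple edges allowed, drawn on a surface in such a way that all faces are open disks; homeomorphic maps are identified. A \emph{triangulation} is a map all of whose faces have degree~$3$. If it has $2n$ faces, then it has $3n$ edges and $n+2-2h$ vertices. A \emph{bipartite map} comes with a proper coloring of its vertices in black and white.

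\begin{framed}
Maps are rooted at an oriented corner, which is incident to a black vertex in the bipartite case. The letter~$A$ refers to maps on \textbf{all} surfaces, orientable or not, and the letter~$O$ to maps on \textbf{orientable} surfaces.
\end{framed}

For $n\ge1$, we let $A_n(x)$ and $O_n(x)$ count triangulations with $2n$ faces, with a weight~$x$ per vertex. We also set $A_0(x)=x^2+x$ and $O_0(x)=x^2$. The number of triangulations with $2n$ faces of the nonorientable surface of type~$h$ is thus the coefficient of $x^{n+2-2h}$ in $A_n-O_n$. In this notation, $O_1=4x^3+x$ and the Goulden--Jackson formula reads, for $n\ge2$,
\begin{equation}\label{GJ}
(n+1)O_n=4n(3n-2)(3n-4)\,O_{n-2}+4(3n-1)\,x\,O_{n-1}+4\sum_{i+j=n-2}(3i+2)(3j+2)\,O_iO_j\,.
\end{equation}

\subsection{Aim of the paper}

The quantity that obeys a simple recurrence is neither~$A_n$ nor $A_n-O_n$, but
\[
R_n(x)=A_n(x+1)-O_n(x).
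\]
It counts triangulations with a set of marked vertices, with a weight~$x$ per unmarked vertex, where orientable triangulations are required to carry at least one mark.

\begin{thm}[Triangulations]\label{thmtri}
We have $R_0=3x+2$ and, for $n\ge1$,
\begin{equation}\label{rectri}
R_n=(6n-2)\,\big(2R_{n-1}+3\,O_{n-1}\big)+\sum_{i+j=n-1}R_iR_j\,.
\end{equation}
\end{thm}

Together, \eqref{GJ} and~\eqref{rectri} form a closed quadratic system with polynomial coefficients. It contains no shift of~$x$: the only substitution is made at the end, when one writes $A_n(x)=R_n(x-1)+O_n(x-1)$. For instance,
\[
R_1=21x^2+36x+20\,,\qquad R_2=246x^3+720x^2+1014x+480\,,
\]
and Table~\ref{tab} lists the first resulting numbers. Equation~\eqref{rectri} is a Riccati equation with an orientable source term. An equation of the type found in~\cite{GM10,Car14} for the asymptotic constants therefore holds exactly, at every size.

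\begin{table}[ht!]
\centering
\begin{tabular}{c|rrrrr}
$n$ & $h=1/2$ & $h=1$ & $h=3/2$ & $h=2$ & $h=5/2$\\
\hline
1 & 9 & 6 & & & \\
2 & 118 & 174 & 128 & & \\
3 & 1773 & 4236 & 6786 & 3780 & \\
4 & 28650 & 97134 & 249416 & 301680 & 163840
\end{tabular}
\caption{Number of triangulations with $2n$ faces of the nonorientable surface of type~$h$.}
\label{tab}
\end{table}

We obtain Theorem~\ref{thmtri} from the following formula, which is what the level loops provide. Its left-hand side only involves nonorientable triangulations, and the Wick expansion of its right-hand side only involves orientable maps.

\begin{thm}\label{thmred}
Let $N\ge1$ and let~$H$ be an $N\times N$ Gaussian Hermitian matrix, with density proportional to $\exp(-\Tr H^2/2)$. As formal power series in~$t$,
\[
\exp\bigg(\sum_{n\ge1}\frac{A_n(N)-O_n(N)}{6n}\,t^{2n}\bigg)
=\frac{\E\big[e^{t\Tr H^3/3}\,(1-2tH_{11})^{-N/2}\big]}{\E\big[e^{t\Tr H^3/3}\big]}\,.
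\]
\end{thm}

The same phenomenon occurs in the two other families, provided that every weight is shifted by~$1$. Let $A^\m_n(x,y)$ and $O^\m_n(x,y)$ count general maps with~$n$ edges, with weights~$x$ per vertex and~$y$ per face, so that $A^\m_0=O^\m_0=xy$. We set
\[
R^\m_n(x,y)=A^\m_n(x+1,y+1)-O^\m_n(x,y).
\]

\begin{thm}[General maps]\label{thmmap}
We have $R^\m_0=x+y+1$ and, for $n\ge1$,
\[
R^\m_n=(2n-1)\,\big(2R^\m_{n-1}+3\,O^\m_{n-1}\big)+\sum_{i+j=n-1}R^\m_iR^\m_j\,.
\]
\end{thm}

For $n\ge1$, let $A^\bi_n(x,y,z)$ and $O^\bi_n(x,y,z)$ count bipartite maps with~$n$ edges, with weights~$x$ per black vertex, $y$ per white vertex and~$z$ per face. We set
\[
R^\bi_n(x,y,z)=A^\bi_n(x+1,y+1,z+1)-O^\bi_n(x,y,z).
\]

\begin{thm}[Bipartite maps]\label{thmbip}
We have $R^\bi_1=(x+1)(y+1)(z+1)-xyz$ and, for $n\ge2$,
\[
R^\bi_n=(x+y+z+2n)\,R^\bi_{n-1}+(3n-2)\,O^\bi_{n-1}+\sum_{\substack{i+j=n-1\\ i,j\ge1}}R^\bi_iR^\bi_j\,.
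\]
\end{thm}

The polynomials~$O^\m_n$ and~$O^\bi_n$ are given by the quadratic recurrences of~\cite{CC15} and~\cite{KZ15}, so these systems are closed as well.

\begin{note}
Level loops are used for Theorems~\ref{thmtri} and~\ref{thmred}. For Theorems~\ref{thmmap} and~\ref{thmbip}, we replace them by a Pfaffian argument, and we have no analog of Theorem~\ref{thmred}. Our proofs are not bijections. Since the three recurrences have positive coefficients and involve no division, it would be interesting to find some.
\end{note}

Several of our tools are borrowed. Summing over loops by a Gaussian integration is the basic step in the solution of the $O(n)$ model~\cite{Kos89}. Comparing real symmetric and Hermitian matrix integrals, and expanding skew-orthogonal polynomials on a bounded number of orthogonal ones, are classical themes of random matrix theory~\cite{Wid99,AFNM00,AvM02}; Section~\ref{secorth} is an instance of the latter.

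\bigskip
Section~\ref{secgf} recalls how maps are counted by Gaussian matrices. In Section~\ref{secll}, we define and orient the level loops and prove Theorem~\ref{thmred}. We deduce Theorem~\ref{thmtri} in Section~\ref{sectri}. General and bipartite maps are the subject of Section~\ref{secgen}.

\section{Generating functions}\label{secgf}

\subsection{Gaussian matrices}

We use two families of $N\times N$ random matrices~$M$, each with a parameter $\alpha\in\{1,2\}$. We write $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$ and refer to~\cite{For10} for the eigenvalue densities.
\begin{itemize}
\item \emph{Wigner case.} The matrix~$M$ is centered Gaussian, Hermitian if $\alpha=1$ (GUE) and real symmetric if $\alpha=2$ (GOE), with
$\E[M_{ij}M_{kl}]=\delta_{il}\delta_{jk}+(\alpha-1)\,\delta_{ik}\delta_{jl}$.
Its eigenvalues have density proportional to $|\Delta(\lambda)|^{2/\alpha}\prod_i e^{-\lambda_i^2/2\alpha}$ on~$\RR^N$.
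\item \emph{Wishart case.} Here $M=XX^*$, where~$X$ is an $N\times y$ matrix, $y\ge N$, with independent standard Gaussian entries, complex if $\alpha=1$ and real if $\alpha=2$. The eigenvalues have density proportional to $|\Delta(\lambda)|^{2/\alpha}\prod_i\lambda_i^{(y-N+1)/\alpha-1}e^{-\lambda_i/\alpha}$ on $(0,\infty)^N$.
\end{itemize}
Given formal variables $p_1$, $p_2$, \dots, we set
\[
\cW=\exp\Big(\sum_{k\ge1}\frac{p_k}{\alpha k}\Tr M^k\Big)\qquad\text{and}\qquad\av{F}=\frac{\E[F\,\cW]}{\E[\cW]}\,.
\]
The symbols $\Var$ and $\Cov$ will refer to $\av{\cdot}$. The following consequence of Wick's formula is classical~\cite{LZ04,GJ97,HSS92}.

\begin{prop}\label{wick}
Let $k\ge1$. In the Wigner case, $\av{\Tr M^k}$ counts the maps whose root face has degree~$k$, with weights~$N$ per vertex and~$p_j$ per nonroot face of degree~$j$. In the Wishart case, it counts the bipartite maps whose root face has degree~$2k$, with weights~$N$ per black vertex, $y$ per white vertex and~$p_j$ per nonroot face of degree~$2j$. The maps lie on all surfaces if $\alpha=2$ and on orientable surfaces if $\alpha=1$.
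\end{prop}

\subsection{The case of triangulations}

\begin{framed}
Until the end of Section~\ref{sectri}, we are in the Wigner case with $p_1=s$, $p_3=t$ and $p_k=0$ otherwise. We write~$M$ for a GOE matrix and~$H$ for a GUE matrix. All identities are between formal power series in~$s$ and~$t$, and a dot denotes~$\partial_s$.
\end{framed}

For matrices of size~$N$, we set
\[
\Za_N=\E\big[e^{t\Tr M^3/6+s\Tr M/2}\big],\qquad \Zo_N=\E\big[e^{t\Tr H^3/3+s\Tr H}\big],
\]
and
\[
T_N=\av{\Tr M}=2\,\partial_s\log\Za_N\,,\qquad U_N=\av{\Tr H}=\partial_s\log\Zo_N\,.
\]
Applying Proposition~\ref{wick} with $k=3$ to the logarithmic derivatives in~$t$, we get, at $s=0$,
\begin{equation}\label{logZ}
\log\Za_N=\sum_{n\ge1}\frac{A_n(N)}{12n}\,t^{2n}\,,\qquad\log\Zo_N=\sum_{n\ge1}\frac{O_n(N)}{6n}\,t^{2n}\,.
\end{equation}

\begin{lem}\label{leaves}
At $s=0$, we have
\[
T_N=\sum_{n\ge0}A_n(N)\,t^{2n+1}\qquad\text{and}\qquad\dot T_N=N+\sum_{n\ge0}(6n+4)A_n(N)\,t^{2n+2}\,.
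\]
The same holds for~$U_N$, with~$O_n$ in place of~$A_n$.
\end{lem}

\begin{proof}
By duality, $T_N$ counts maps rooted at a leaf whose vertices have degree~$1$ or~$3$, with weights~$s$ per nonroot leaf, $t$ per vertex of degree~$3$ and~$N$ per face. Suppose that the root is the only leaf. The number of vertices of degree~$3$ is then odd, say $2n+1$. If $n\ge1$, we erase the root leaf and its edge and smooth out the resulting vertex of degree~$2$, remembering the side and the local orientation. This is a bijection onto rooted cubic maps with $2n$ vertices, which preserves the surface and the number of faces. If $n=0$, the map is a loop attached to the root edge, on the sphere (weight~$N^2$) or on the projective plane (weight~$N$). This gives the first formula.

A map with exactly one nonroot leaf is either a single edge, of weight~$N$, or is obtained in a unique way by grafting a leaf on a side of an edge of one of the previous maps. The latter have $3n+2$ edges, hence $6n+4$ sides. All these operations preserve orientability.
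\end{proof}

\section{Level loops}\label{secll}

\subsection{Definition}

Consider a map whose faces have degree~$1$ or~$3$.

\begin{defi}[Height, level loop]
A \emph{height} is a function from the edges to $\Z/2\Z$ whose sum along every face vanishes. An edge with value~$1$ is called \emph{odd}. Every triangle has zero or two odd sides; in the latter case, we join their midpoints by an arc. These arcs form disjoint simple closed curves, the \emph{level loops} of the height.
\end{defi}

In a simply connected region, a height is the increment of a labeling of the vertices by $\Z/2\Z$, and the level loops are the contour lines of this labeling. The triangles crossed by a level loop, glued along their odd sides, form an annulus or a M\"obius strip. Accordingly, we say that the loop is \emph{two-sided} or \emph{one-sided}.

Heights appear when a Gaussian matrix is split into two parts. Let~$S$, $D_+$ and~$D_-$ be independent centered Gaussian $N\times N$ matrices such that $S$ and~$D_+$ are real symmetric with the same law, $D_-$ is purely imaginary and antisymmetric, and
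\begin{equation}\label{covD}
\E\big[(D_\eps)_{ij}(D_\eps)_{kl}\big]=\frac12\,\delta_{il}\delta_{jk}+\frac\eps2\,\delta_{ik}\delta_{jl}\,,\qquad\eps\in\{+,-\}.
\end{equation}
Computing covariances, we see that $S+D_+$ and $S-D_+$ are two \textbf{independent} GOE matrices, and that $H=S+D_-$ is a GUE matrix. Let us expand the traces. The terms of odd degree in~$D_+$ cancel between the two GOE matrices, and those of odd degree in~$D_-$ vanish by transposition. Hence
\begin{equation}\label{splitO}
\big(\Za_N\big)^2=\E\big[e^{t\Tr S^3/3+s\Tr S}\,e^{t\Tr SD_+^2}\big]
\end{equation}
and, for any series~$F(S)$ whose coefficients are polynomial in~$S$,
\begin{equation}\label{splitU}
\E\big[e^{t\Tr H^3/3+s\Tr H}\,F(S)\big]=\E\big[e^{t\Tr S^3/3+s\Tr S}\,e^{t\Tr SD_-^2}\,F(S)\big].
\end{equation}
In the Wick expansion of the right-hand sides, call an edge odd when it pairs two entries of~$D_\eps$. This defines a height, and the factors $\Tr SD_\eps^2$ are the triangles crossed by its level loops. So~\eqref{splitO} and~\eqref{splitU} only differ by the weight that they give to these loops.

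\subsection{Orienting the level loops}

We compute this weight by orienting each loop separately. No orientation of the rest of the surface is needed, since~$S$ is symmetric.

\begin{lem}\label{loops}
There is a series $\Lambda(S)$, not depending on~$\eps$, such that
\[
\log\E\big[e^{t\Tr SD_\eps^2}\,\big|\,S\big]=\Lambda(S)+\eps\sum_{k\ge1}\frac{(2t)^k}{4k}\Tr S^k\,.
\]
The first term is the contribution of the two-sided loops and the second one that of the one-sided loops.
\end{lem}

\begin{proof}
We see $\Tr SD_\eps^2$ as an oriented triangle with one even side, carrying~$S$, and two odd sides. The coefficient of $t^k/k!$ in the left-hand side is the sum over the connected Wick pairings of the odd sides of~$k$ numbered triangles. Such a pairing is a single level loop. By~\eqref{covD}, each of its~$k$ gluings is either compatible with the orientations of the triangles, with weight~$1/2$, or twisted, with weight~$\eps/2$.

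We orient the loop so that it enters the first triangle by its first odd side. There are $(k-1)!$ orders in which it may visit the other triangles, and $2^{k-1}$ choices for the sides by which it enters them. Let us fix these choices and carry the orientation of the first triangle along the loop. The twists of the first $k-1$ gluings decide, for each of the other triangles, whether its even side lies to the left or to the right of the loop. Each of the $2^{k-1}$ patterns occurs once. Given the pattern, one choice for the last gluing makes the loop two-sided and the other makes it one-sided.

If the loop is two-sided, the number of twists is even, so the gluings have total weight~$2^{-k}$. The two boundaries of the annulus contribute $\Tr S^j\,\Tr S^{k-j}$, where~$j$ is the number of even sides on the left. Nothing here depends on~$\eps$, and we let $\Lambda(S)$ be the sum of these terms.

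If the loop is one-sided, the number of twists is odd, so the gluings have total weight~$\eps2^{-k}$. The only boundary of the M\"obius strip runs through all the even sides and contributes $\Tr S^k$, whatever the pattern. The one-sided loops through~$k$ triangles thus contribute
\[
\frac{t^k}{k!}\,(k-1)!\;2^{k-1}\,2^{k-1}\,\eps\,2^{-k}\Tr S^k=\eps\,\frac{(2t)^k}{4k}\Tr S^k\,.\qedhere
\]
\end{proof}

\subsection{From nonorientable surfaces to orientable ones}

\begin{prop}\label{propred}
For every $N\ge1$,
\[
\big(\Za_N\big)^2=\E\big[e^{t\Tr H^3/3+s\Tr H}\,(1-2tH_{11})^{-N/2}\big].
\]
\end{prop}

\begin{proof}
By Lemma~\ref{loops}, the conditional expectations for $\eps=+$ and $\eps=-$ have ratio
\[
F(S)=\exp\Big(\sum_{k\ge1}\frac{(2t)^k}{2k}\Tr S^k\Big)=\det(1-2tS)^{-1/2}\,.
\]
Comparing~\eqref{splitO} with~\eqref{splitU}, we obtain
\begin{equation}\label{cut}
\big(\Za_N\big)^2=\E\big[e^{t\Tr H^3/3+s\Tr H}\det(1-2tS)^{-1/2}\big].
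\end{equation}
Let~$\xi$ be an independent standard Gaussian vector of~$\RR^N$. Then $\det(1-2tS)^{-1/2}$ is the expectation in~$\xi$ of $\exp(t\,\xi^*S\xi)$. Moreover, $\xi^*S\xi=\xi^*H\xi$, because~$\xi$ is real and~$D_-$ is antisymmetric. The law of~$H$ and the traces in~\eqref{cut} are invariant under unitary conjugation. Conditionally on~$\xi$, we may therefore replace $\xi^*H\xi$ by $|\xi|^2H_{11}$. It remains to observe that the expectation in~$\xi$ of $\exp(t|\xi|^2H_{11})$ is $(1-2tH_{11})^{-N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmred}]
Set $s=0$ in Proposition~\ref{propred}, divide by~$\Zo_N$ and use~\eqref{logZ}.
\end{proof}

\begin{rem}
In terms of maps, \eqref{splitU} says that giving the weight~$-1$ to one-sided level loops cancels all nonorientable surfaces. Identity~\eqref{cut} then comes from writing $1=-1+2$ for each one-sided loop: we select some of these loops, cut along them, and only orientable pieces survive.
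\end{rem}

\section{The recurrence for triangulations}\label{sectri}

Throughout this section, $N\ge2$ is an \textbf{even} integer. We will apply Proposition~\ref{propred} in size $N+1$, and we set
\[
J=\frac{(\Za_{N+1})^2}{\Zo_N}\,,\qquad U=U_N\,,\qquad R=T_{N+1}-U_N=\dot J/J\,.
\]

\subsection{A one-dimensional integral}

Let $w(\lambda)=\exp(-\lambda^2/2+s\lambda+t\lambda^3/3)$. Integrals against~$w$ are over~$\RR$ and are computed coefficient by coefficient in~$s$ and~$t$. Each coefficient is a polynomial times a Gaussian function, so that we may integrate by parts. For~$H$ of size~$N$, let
\[
p(\lambda)=\av{\det(\lambda-H)}\qquad\text{and}\qquad\Psi(\lambda)=p(\lambda)\,w(\lambda)\,.
\]
By Heine's formula, $p$ is the monic orthogonal polynomial of degree~$N$ for~$w$, that is,
\begin{equation}\label{heine}
\int\lambda^j\,\Psi(\lambda)\,d\lambda=0\qquad\text{for }0\le j<N.
\end{equation}

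\begin{lem}\label{mellin}
There is a nonzero number~$c_N$ such that
\[
\int(1-2t\lambda)^{(N-1)/2}\,\Psi(\lambda)\,d\lambda=c_N\,t^N J\,.
\]
\end{lem}

\begin{proof}
We write $(a)_m=a(a+1)\cdots(a+m-1)$. Let~$H$ have size $N+1$ and eigenvalues $\lambda_0$, \dots, $\lambda_N$. Given the eigenvalues, $H_{11}=\sum_i\pi_i\lambda_i$ with $(\pi_i)$ uniform on the simplex. The conditional expectation of $H_{11}^m$ is thus $m!/(N+1)_m$ times the complete homogeneous polynomial
\[
h_m(\lambda_0,\dots,\lambda_N)=\sum_{i=0}^N\frac{\lambda_i^{N+m}}{\prod_{j\ne i}(\lambda_i-\lambda_j)}\,.
\]
We integrate~$h_m$ against $\Delta(\lambda)^2\prod_iw(\lambda_i)$. The $N+1$ terms have the same integral. In the term $i=0$, the integration over $\lambda_1$, \dots, $\lambda_N$ produces $\Zo_N\,p(\lambda_0)$, up to a positive factor that only depends on~$N$. Expanding the power in Proposition~\ref{propred}, we find a number $c>0$ depending only on~$N$ such that
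\begin{equation}\label{Jsum}
J=c\sum_{m\ge0}(2t)^m\,\frac{\big(\frac{N+1}2\big)_m}{(N+1)_m}\int\lambda^{N+m}\,\Psi(\lambda)\,d\lambda\,.
\end{equation}

On the other hand, $(1-2t\lambda)^{(N-1)/2}=\sum_k\big(\frac{1-N}2\big)_k(2t\lambda)^k/k!$. By~\eqref{heine}, only the terms $k=N+m$ with $m\ge0$ contribute to the integral in the statement, and
\[
\frac{\big(\frac{1-N}2\big)_{N+m}}{(N+m)!}=\frac{\big(\frac{1-N}2\big)_N}{N!}\cdot\frac{\big(\frac{N+1}2\big)_m}{(N+1)_m}\,.
\]
As~$N$ is even, $\big(\frac{1-N}2\big)_N\neq0$. We conclude by comparing with~\eqref{Jsum}.
\end{proof}

\subsection{A linear differential equation}

We consider the operator
\[
\cL=2t^2\,\partial_s^3-3t\,\partial_s^2+\big(1+2ts+6t^2\dot U\big)\,\partial_s+\big(t-s-3t\dot U+3t^2\ddot U\big).
\]
The next lemma is one of the linear equations that underlie the Toda hierarchy. It is quicker to check it directly than to extract it from the general theory.

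\begin{lem}\label{lax}
We have $\cL\Psi+(1-2t\lambda)\,\partial_\lambda\Psi=(N+1)\,t\,\Psi$.
\end{lem}

\begin{proof}
The difference between the two sides has the form $P(\lambda)\,w(\lambda)$, where~$P$ is a polynomial in~$\lambda$. We first claim that $\int\lambda^jPw=0$ for $j<N$. For the terms $\cL\Psi$ and~$\Psi$, this follows from~\eqref{heine} and its derivatives in~$s$. For the remaining term, we integrate by parts and use~\eqref{heine} again, as the derivative of $\lambda^j(1-2t\lambda)$ has degree at most~$j$.

We now show that~$P$ has degree less than~$N$. We have $\partial_s^k\Psi=w\,(\lambda+\partial_s)^kp$ and
\[
(1-2t\lambda)\,\partial_\lambda w=\big(s-(1+2ts)\lambda+3t\lambda^2-2t^2\lambda^3\big)\,w\,.
\]
Consequently,
\begin{align*}
P={}&2t^2\big(3\lambda^2\dot p+3\lambda\ddot p+\dddot p\big)-3t\big(2\lambda\dot p+\ddot p\big)+\big(1+2ts+6t^2\dot U\big)\,\dot p\\
&+\big(6t^2\dot U\lambda+3t^2\ddot U-3t\dot U-Nt\big)\,p+(1-2t\lambda)\,\partial_\lambda p\,.
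\end{align*}
Write $p=\lambda^N-U\lambda^{N-1}+a\lambda^{N-2}+\cdots$, where
\[
2a=\av{(\Tr H)^2-\Tr H^2}=U^2+\dot U-\av{\Tr H^2}.
\]
Integrating by parts along a common translation of the eigenvalues gives $t\av{\Tr H^2}=U-Ns$. Therefore
\begin{equation}\label{adot}
6t^2\dot a=6t^2U\dot U+3t^2\ddot U-3t\dot U+3Nt\,.
\end{equation}
As~$\dot p$ has degree at most $N-1$, the polynomial~$P$ has degree at most $N+1$. Its coefficient of $\lambda^{N+1}$ is $-6t^2\dot U+6t^2\dot U=0$. Its coefficient of~$\lambda^N$ is
\[
6t^2\dot a-6t^2\ddot U+6t\dot U-6t^2U\dot U+3t^2\ddot U-3t\dot U-Nt-2Nt\,,
\]
which vanishes by~\eqref{adot}.

Finally, the matrix $\big(\int\lambda^{i+j}w\big)_{0\le i,j<N}$ is invertible over formal power series, since it is positive definite at $s=t=0$. A polynomial of degree less than~$N$ that is orthogonal to $1$, \dots, $\lambda^{N-1}$ is thus zero.
\end{proof}

\begin{prop}\label{riccati}
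We have $R=s+t\,\big(R^2+2\dot R+3\dot U\big)$.
\end{prop}

\begin{proof}
We multiply the identity of Lemma~\ref{lax} by $(1-2t\lambda)^{(N-1)/2}$ and integrate. By parts,
\[
\int(1-2t\lambda)^{(N+1)/2}\,\partial_\lambda\Psi\,d\lambda=(N+1)\,t\int(1-2t\lambda)^{(N-1)/2}\,\Psi\,d\lambda\,,
\]
which cancels the right-hand side exactly. By Lemma~\ref{mellin}, what remains is $\cL J=0$. Dividing by~$J$ and using $\dot J=RJ$, we get
\begin{equation}\label{third}
2t^2\big(\ddot R+3R\dot R+R^3\big)-3t\big(\dot R+R^2\big)+\big(1+2ts+6t^2\dot U\big)R+t-s-3t\dot U+3t^2\ddot U=0\,.
\end{equation}
Let $Q=R-s-t(R^2+2\dot R+3\dot U)$. Expanding, one checks that the left-hand side of~\eqref{third} is equal to $Q-t(\dot Q+2RQ)$. Hence $Q=t(\dot Q+2RQ)$. By induction, $Q$ is divisible by every power of~$t$, so that $Q=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmtri}]
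By Lemma~\ref{leaves}, at $s=0$, we have $R=\sum_{n\ge0}R_n(N)\,t^{2n+1}$ and
\[
2\dot R+3\dot U=3N+2+\sum_{n\ge0}(6n+4)\big(2R_n(N)+3\,O_n(N)\big)\,t^{2n+2}\,.
\]
Extracting the coefficient of $t^{2n+1}$ in Proposition~\ref{riccati} gives the statement at $x=N$. Both sides of~\eqref{rectri} are polynomials in~$x$ and they agree at every even positive integer, so they are equal.
\end{proof}

\begin{rem}
Let $\tau_h(n)$ be the number of triangulations with $2n$ faces of the sphere ($h=0$) or of the projective plane ($h=1/2$), with $\tau_0(0)=\tau_{1/2}(0)=1$. The leading coefficient of~$R_n$ is $\rho_n=(n+2)\,\tau_0(n)+\tau_{1/2}(n)$. By~\eqref{rectri}, the series $\rho=\sum_n\rho_nz^{n+1}$ satisfies
\[
\rho=\rho^2+3z+3\sum_{n\ge0}(6n+4)\,\tau_0(n)\,z^{n+2}\,.
\]
The series of the projective plane is thus obtained from that of the sphere by extracting one square root, as in the formula of Gao~\cite{Gao91}; see also~\cite{Bet}.
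\end{rem}

\section{General and bipartite maps}\label{secgen}

Proposition~\ref{riccati} has a form in which triangles no longer appear. Let~$M$ have size $N+1$ and~$H$ size~$N$. We have $\Var(\Tr M)=2\dot T_{N+1}$ and $\Var(\Tr H)=\dot U$. Translating the eigenvalues as above gives $t\av{\Tr M^2}-t\av{\Tr H^2}=R-s$. Proposition~\ref{riccati} is therefore equivalent to
\begin{equation}\label{master}
\big(\av{\Tr M}-\av{\Tr H}\big)^2+\Var(\Tr M)+\Var(\Tr H)=\av{\Tr M^2}-\av{\Tr H^2}\,.
\end{equation}
We now establish~\eqref{master} for other weights, and translate it back into recurrences.

\subsection{An orthogonality relation}\label{secorth}

Let~$I$ be $\RR$ or $(0,\infty)$, and let $\omega:I\to\RR$ be a smooth function, possibly of varying sign, such that $f\omega$ is integrable for every polynomial~$f$. We assume that there are polynomials~$B$ and~$C$ of degree at most~$2$ with
\begin{equation}\label{pearson}
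(B\omega)'=C\omega\,,
\end{equation}
and that $fB\omega$ tends to~$0$ at both ends of~$I$ for every polynomial~$f$.

\begin{prop}\label{orth}
Let~$N$ be odd. Give to $\lambda\in I^{N+1}$ the weight $|\Delta(\lambda)|\prod_i\omega(\lambda_i)$ and to $\mu\in I^N$ the weight $\Delta(\mu)^2\prod_jB(\mu_j)\,\omega(\mu_j)^2$. Then the function
\[
E(\lambda,\mu)=\Big(\sum_i\lambda_i-\sum_j\mu_j\Big)^2-\Big(\sum_i\lambda_i^2-\sum_j\mu_j^2\Big)
\]
has integral zero against the product of these weights. In other words, \eqref{master} holds when~$M$ and~$H$ have eigenvalues~$\lambda$ and~$\mu$, provided the total weights are nonzero.
\end{prop}

\begin{proof}
Let $n=N+1$, which is even. For polynomials~$f$ and~$g$, we set
\[
[f,g]=\iint_{I^2}\sgn(v-u)\,f(u)\,g(v)\,\omega(u)\,\omega(v)\,du\,dv\,.
\]
De Bruijn's formula~\cite{dB55} states that the integral of $\det(f_i(\lambda_j))\prod_j\omega(\lambda_j)$ over $\lambda_1<\dots<\lambda_n$ is $\Pf([f_i,f_j])_{1\le i,j\le n}$. Let
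\[
q(\zeta)=\int_{\lambda_1<\dots<\lambda_n}\Delta(\lambda)\prod_i(\zeta-\lambda_i)\,\omega(\lambda_i)\,d\lambda\,.
\]
The product $\Delta(\lambda)\prod_i(\zeta-\lambda_i)$ is a Vandermonde determinant of size $n+1$. Expanding it along the column of~$\zeta$, we get $q(\zeta)=\sum_{i=0}^n(-1)^i\zeta^i\Pf\Omega^{(i)}$, where $\Omega=([\zeta^i,\zeta^j])_{0\le i,j\le n}$ and $\Omega^{(i)}$ is~$\Omega$ without its row and column~$i$. As~$\Omega$ is antisymmetric of odd size, the vector $\big((-1)^i\Pf\Omega^{(i)}\big)_i$ lies in its kernel. We recover the well-known fact that $[q,g]=0$ for all~$g$ of degree at most~$n$.

Let~$f$ have degree at most $N-1$. By~\eqref{pearson}, $(fB\omega)'=g\,\omega$ with $g=f'B+fC$, which has degree at most~$n$. Performing the integration over~$v$ in $[q,g]$, we obtain
\begin{equation}\label{quasi}
\int_Iq(u)\,f(u)\,B(u)\,\omega(u)^2\,du=0\,.
\end{equation}

Now $E(\lambda,\mu)/2$ is the coefficient of $\zeta^{-1}$ in the expansion at infinity of $\prod_i(\zeta-\lambda_i)/\prod_j(\zeta-\mu_j)$, that is, the sum of the residues of this function. Its integral over~$\lambda$ is thus a constant multiple of
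\[
\sum_{j=1}^N\frac{q(\mu_j)}{\prod_{k\ne j}(\mu_j-\mu_k)}\,.
\]
After multiplication by $\Delta(\mu)^2$, the $j$-th term becomes $q(\mu_j)$ times a polynomial of degree $N-1$ in~$\mu_j$. Its integral over~$\mu_j$ vanishes by~\eqref{quasi}.
\end{proof}

\begin{rem}
Carried out on formal series with $B=1$, this argument gives another proof of Proposition~\ref{riccati}. It does not give Theorem~\ref{thmred}.
\end{rem}

\subsection{General maps}

\begin{proof}[Proof of Theorem~\ref{thmmap}]
We work in the Wigner case with $p_k=y\,t^k$, so that $\cW=\det(1-tM)^{-y/\alpha}$. By Proposition~\ref{wick}, for a matrix of size~$N$, the series
\[
G=y\,\av{\Tr(1-tM)^{-1}}
\]
equals $\sum_{n\ge0}A^\m_n(N,y)\,t^{2n}$ if $\alpha=2$ and $\sum_{n\ge0}O^\m_n(N,y)\,t^{2n}$ if $\alpha=1$. We integrate by parts in the eigenvalue density along the vector fields $\sum_i\partial_i$, $\sum_i\lambda_i\partial_i$ and $\Tr M\sum_i\partial_i$, where $\partial_i=\partial/\partial\lambda_i$. This yields
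\begin{align*}
\av{\Tr M}&=t\,G\,,\\
\av{\Tr M^2}&=N^2+(\alpha-1)N+G-Ny\,,\\
\Var(\Tr M)&=\alpha N+t\Cov\big(\Tr M,\,y\Tr(1-tM)^{-1}\big)=\alpha N+\alpha\,t^2\partial_t(tG)\,.
\end{align*}
For the last equality, we used $\alpha\,t\,\partial_t\log\cW=y\Tr(1-tM)^{-1}-Ny$.

Let~$N$ be odd, let $y=-2k-1$ for an integer $k\ge0$, and let~$t$ be real. We apply Proposition~\ref{orth} with
\[
I=\RR\,,\qquad\omega(\lambda)=e^{-\lambda^2/4}(1-t\lambda)^k\,,\qquad B(\lambda)=1-t\lambda\,.
\]
Here $C=-(k+1)t-\lambda B/2$. The weight~$\omega$ is that of the case $\alpha=2$ with parameters $(N+1,y+1)$, and $B\omega^2=e^{-\lambda^2/2}(1-t\lambda)^{-y}$ is that of the case $\alpha=1$ with parameters $(N,y)$. All integrals are polynomials in~$t$ and the total weights are positive at $t=0$, so that~\eqref{master} holds as an identity of power series.

Let $R=\sum_nR^\m_n(N,y)\,t^{2n}$ and $O=\sum_nO^\m_n(N,y)\,t^{2n}$. The series~$G$ equals $R+O$ in the first case and~$O$ in the second. Hence~\eqref{master} reads
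\[
t^2R^2+(3N+2)+t^2\partial_t\big(t\,(2R+3\,O)\big)=(3N+2)+R-(N+y+1)\,.
\]
The coefficient of~$t^{2n}$ is the desired recurrence at $x=N$. It is a polynomial identity that holds for all odd $N>0$ and all odd $y<0$, hence for all values of the variables.
\end{proof}

\subsection{Bipartite maps}

\begin{proof}[Proof of Theorem~\ref{thmbip}]
We work in the Wishart case with $p_k=z\,t^k$, so that $\cW=\det(1-tM)^{-z/\alpha}$. By Proposition~\ref{wick}, the series
\[
G=z\,\av{\Tr\,tM(1-tM)^{-1}}
\]
equals $\sum_{n\ge1}A^\bi_n(N,y,z)\,t^n$ if $\alpha=2$ and $\sum_{n\ge1}O^\bi_n(N,y,z)\,t^n$ if $\alpha=1$. We now use the vector fields $\sum_i\lambda_i\partial_i$, $\sum_i\lambda_i^2\partial_i$ and $\Tr M\sum_i\lambda_i\partial_i$, which produce no boundary term at~$0$. In the same way as above, we find
\begin{align*}
\av{\Tr M}&=Ny+G\,,\\
\av{\Tr M^2}&=(N+y-z+\alpha-1)\,\av{\Tr M}+G/t\,,\\
\Var(\Tr M)&=\alpha\,\av{\Tr M}+\alpha\,t\,\partial_tG\,.
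\end{align*}

Let~$N$ be odd, let $y\ge N$ be an integer and let $z=-2k-1$ for an integer $k\ge0$. We apply Proposition~\ref{orth} with
\[
I=(0,\infty)\,,\qquad\omega(\lambda)=\lambda^{(y-N-1)/2}e^{-\lambda/2}(1-t\lambda)^k\,,\qquad B(\lambda)=\lambda(1-t\lambda)\,.
\]
Then $B\omega$ vanishes at~$0$, and~\eqref{pearson} holds with $C=\frac12(y-N+1)(1-t\lambda)-(k+1)t\lambda-B/2$. The weight~$\omega$ corresponds to $\alpha=2$ with parameters $(N+1,y+1,z+1)$, and $B\omega^2=\lambda^{y-N}e^{-\lambda}(1-t\lambda)^{-z}$ corresponds to $\alpha=1$ with parameters $(N,y,z)$. As before, \eqref{master} holds as an identity of power series in~$t$.

Let $R=\sum_nR^\bi_n(N,y,z)\,t^n$ and $O=\sum_nO^\bi_n(N,y,z)\,t^n$. We write $m=\av{\Tr H}=Ny+O$ and $d=\av{\Tr M}-\av{\Tr H}=N+y+1+R$. Then~\eqref{master} reads
\[
d^2+2(m+d)+m+t\,\partial_t(2R+3\,O)=(N+y-z+2)(m+d)-(N+y-z)\,m+R/t\,,
\]
which simplifies into
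\[
R/t=(R+N+y+1)(R+z+1)+Ny+O+t\,\partial_t(2R+3\,O)\,.
\]
The constant term gives~$R^\bi_1$. For $n\ge2$, the coefficient of $t^{n-1}$ gives the recurrence at $x=N$. A polynomial that vanishes at all the triples $(N,y,z)$ we considered is zero, which completes the proof.
\end{proof}

\end{document}
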